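# MAXIMAL NILPOTENT QUOTIENTS OF 3-MANIFOLD GROUPS VIA THE WANG SEQUENCE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Teichner determined the groups that occur as the maximal nilpotent quotient of the fundamental group of a closed orientable 3-manifold. We give a short proof of his theorem, including its homological and rational forms. The infinite groups are found by a dimension count in the Wang sequence, and the finite ones by the four lemma.

## 1. INTRODUCTION

One can study a 3-manifold group through its finite quotients, through its linear representations, or through its lower central series. The last of these is closely tied to homology in degrees one and two, and in a closed orientable 3-manifold these degrees are linked by Poincaré duality. As a result the series can stabilize in very few ways. When it does, the group has a *maximal nilpotent quotient*, that is, a nilpotent quotient through which all the others factor.

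Thomas [10] classified the nilpotent fundamental groups of closed 3-manifolds, and Turaev [11] gave a homological description of nilpotent quotients. Teichner [9] then proved the following result. Manifolds are connected, and coefficients are integral unless indicated.

**Theorem 1.** *Let $N$ be a nilpotent group. Each of the following conditions implies the others.*

(1) *$N$ is cyclic, or the product of a generalized quaternion group $Q_{2^n}$ and a cyclic group of odd order, or a Heisenberg group $\Gamma_n$.*

(2) *$N\cong\pi_1M$ for some closed orientable 3-manifold $M$.*

(3) *$N$ is finitely generated, and for some $m\in H_3(N)$ the cap product with $m$ maps $H^1(N)$ onto $H_2(N)$ and maps $\operatorname{Torsion}H^2(N)$ isomorphically onto $\operatorname{Torsion}H_1(N)$.*

(4) *For some closed orientable 3-manifold $M$, the group $\pi_1M$ has $N$ as its maximal nilpotent quotient.*

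Here $\Gamma_n=\mathbb Z^2\rtimes\mathbb Z$, with the generator acting by $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. This is the central extension of $\mathbb Z^2$ by $\mathbb Z$ with Euler class $\pm n$, and $\Gamma_0=\mathbb Z^3$.

The implication (1) $\Rightarrow$ (2) is classical. The mapping torus of the above matrix on the 2-torus realizes $\Gamma_n$, while $S^1\times S^2$ and the lens spaces realize the cyclic groups. For the remaining groups, view $Q_{2^n}$ and $\mathbb Z/(2k+1)$ inside the unit quaternions $S^3$, and let $(q,w)$ act by $x\mapsto qxw^{-1}$. The action preserves orientation. It is free, because a fixed point makes $q$ and $w$ conjugate, and their orders are coprime. Since (2) $\Rightarrow$ (4) is trivial, it remains to prove (4) $\Rightarrow$ (3) $\Rightarrow$ (1).

The proof in [9] computes the homology of the covering of $M$ with group $N$. It uses Dwyer's vanishing theorem [2] and an extension of it to cohomology, several spectral sequences, duality for torsionfree nilpotent groups, and periodic cohomology. It also needs Turaev's realization theorem to get from (3) to (4). We use none of these. We keep only one consequence of (3): for every prime field $F=\mathbb F_p$,

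$$\cap\, m:\ H^1(N;F)\longrightarrow H_2(N;F)\quad\text{is onto.}\tag{$*$}$$

If $N$ is finite, the four lemma transmits the resulting inequality of Betti numbers to all $p$-subgroups, and this excludes $\mathbb Z/p\times\mathbb Z/p$. If $N$ is infinite, it maps onto $\mathbb Z$, and $(*)$ forces the second mod $p$ homology of the kernel to be spanned by one integral class. The kernel is then $\mathbb Z^r$ with $r\le2$. Torsion and Hirsch length need no separate discussion.

The closest earlier work, apart from [9], is Hillman's study of balanced nilpotent groups. The count in Lemma 3(a) is his [4, §4], and Lemma 4 is a variant of a corollary he draws from it. He also notes that, when the first two Betti numbers agree, the second homology of the kernel is a cyclic module. The point of Proposition 2 is that $(*)$ supplies a generator which is both *invariant* and *integral*. This generator is the analogue of Milnor's fundamental class of an infinite cyclic covering [6]. Teichner uses the same class to treat groups of rank one [9, Proposition 3]. The induction in Proposition 1 is modelled on the usual one for pro-$p$ Poincaré groups [8, I.4.5]. Related results on pro-$p$ completions, obtained with spectral sequences and periodicity, are in [5].

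Taking $F=\mathbb Q$ gives the rational theorem of Freedman, Hain and Teichner [3], in the form stated in [9].

**Theorem 2.** *Let $N$ be a torsionfree nilpotent group. Each of the following conditions implies the others.*

(1) *$N$ is $1$, $\mathbb Z$ or some $\Gamma_n$.*

(2) *$N\cong\pi_1M$ for some closed orientable 3-manifold $M$.*

(3) *$N$ is finitely generated, and $(*)$ holds for $F=\mathbb Q$ and some $m\in H_3(N;\mathbb Q)$.*

(4) *For some closed orientable 3-manifold $M$, the group $\pi_1M$ has $N$ as its maximal torsionfree nilpotent quotient.*

Section 2 proves the facts we need about nilpotent groups. Section 3 reduces Theorem 1 to two Propositions. These are proved in Section 4, followed by Theorem 2. General references are [1] for homology and [7] for group theory.

## 2. SOME FACTS ON NILPOTENT GROUPS

Write $G_1=G$ and $G_{k+1}=[G,G_k]$. In any group, commutators induce natural epimorphisms

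$$\Lambda^2H_1(G)\to G_2/G_3,\qquad H_1(G)\otimes G_k/G_{k+1}\to G_{k+1}/G_{k+2};\tag{2.1}$$

see [7, 5.2.5]. Subgroups of a finitely generated nilpotent group are polycyclic, hence finitely presented. So for a field $F$, the numbers $b_i(G)=\dim H_i(G;F)$ with $i\le 2$ are finite for all such groups. We put

$$e(G)=1-b_1(G)+b_2(G).$$

**Lemma 1.** *Let $G$ be finitely generated and nilpotent. If $H_1(G)$ is cyclic, then so is $G$. If $H_1(G)$ has rank at most one, then $G_2$ is finite. In particular, if $G$ is infinite then it maps onto $\mathbb Z$.*

*Proof.* The group $\Lambda^2H_1(G)$ is trivial in the first case and finite in the second. By (2.1) the same holds for every $G_k/G_{k+1}$ with $k\ge2$, and hence for $G_2$. □

For the rest of this section, $G$ is finitely generated and nilpotent, and we are given an extension

$$1\longrightarrow L\xrightarrow{\ i\ }G\xrightarrow{\ z\ }\mathbb Z\longrightarrow 1 .$$

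We regard $z$ as a class in $H^1(G)$. An element $t$ with $z(t)=1$ acts on $L$ by conjugation. The next lemma is known in all degrees ([9, Lemma 5], [4, §2]). In the degrees we need, it follows from Hopf's formula.

**Lemma 2.** *The operator $t-1$ is nilpotent on $H_1(L)$, and on $H_2(L;F)$ for every field $F$.*

*Proof.* On $H_1(L)$ it is induced by $x\mapsto[t,x]$, so it is nilpotent.

Write $L=\Phi/R$, where $\Phi$ is free on the set $L$. Then $t$ acts on $\Phi$ by permuting the basis, and so acts on $E=\Phi/[\Phi,R]$. This is a central extension of $L$, hence nilpotent. Hopf's formula identifies $H_2(L)$ equivariantly with the subgroup $(R\cap\Phi_2)/[\Phi,R]$ of $E_2$.

An iterated commutator with a central entry is trivial. Hence for $k\geq2$, (2.1) makes $E_k/E_{k+1}$ an equivariant quotient of $H_1(L)^{\otimes k}$. On this tensor power $t$ is a product of $k$ commuting unipotent operators, so it is unipotent. Therefore $t-1$ is nilpotent on each $E_k/E_{k+1}$ with $k\ge 2$, and hence on $H_2(L)$. Now use the natural exact sequence

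$$0\to H_2(L)\otimes F\to H_2(L;F)\to\operatorname{Tor}(H_1(L),F)\to0.\tag{2.2}$$

□

**Lemma 3.** (a) *Let $W=H_2(L;F)$. The kernel of $i_*:W\to H_2(G;F)$ is $(t-1)W$, and its codimension in $W$ is $e(G)$. Thus $e(G)\ge0$, with equality only if $W=0$.*

(b) *For every $m\in H_3(G)$ there is a class $s\in H_2(L)$ with $(t-1)s=0$ and $i_*s=z\cap m$.*

*Proof.* Identify the group ring of $G/L$ with $\mathbb Z[t^{\pm1}]$, and consider the sequence of $G$-modules

$$0\to\mathbb Z[t^{\pm1}]\xrightarrow{\,t-1\,}\mathbb Z[t^{\pm1}]\xrightarrow{\ \epsilon\ }\mathbb Z\to0 .$$

Shapiro's lemma identifies $H_*(G;\mathbb Z[t^{\pm1}])$ with $H_*(L)$, and $\epsilon_*$ with $i_*$. The same holds over $F$, where the long exact sequence is the Wang sequence

$$W\xrightarrow{t-1}W\xrightarrow{i_*}H_2(G;F)\to H_1(L;F)\xrightarrow{t-1}H_1(L;F)\to H_1(G;F)\to F\to0 .$$

Counting dimensions gives $\dim W/(t-1)W=e(G)$. If this is zero, then $W=0$ by Lemma 2. This proves (a).

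For (b), let $\zeta\in H^1(G;\mathbb Z[t^{\pm1}])$ be the class of the cocycle $g\mapsto(t^{z(g)}-1)/(t-1)$. Multiplying this cocycle by $t-1$ gives a coboundary, and applying $\epsilon$ gives $z$. Since cap products are natural in the coefficients, $s=\zeta\cap m$ has both properties. □

## 3. REDUCTION OF THEOREM 1 TO TWO PROPOSITIONS

We begin with a two-dimensional version of the problem, to which the infinite case will be reduced.

**Lemma 4.** *Let $U$ be finitely generated and nilpotent. Suppose that the image of some $s\in H_2(U)$ spans $H_2(U;\mathbb F_p)$ for every prime $p$. Then $U$ is $1$, $\mathbb Z$ or $\mathbb Z^2$.*

*Proof.* By (2.2), $H_1(U)$ has no $p$-torsion for any $p$, so $H_1(U)\cong\mathbb Z^r$. If $r\le1$, Lemma 1 shows that $U$ is $1$ or $\mathbb Z$.

Let $r\ge2$, and let $V$ be the kernel of an epimorphism $U\to\mathbb Z$. Over every $\mathbb F_p$ we have $b_2(U)\le1$, so Lemma 3(a) gives

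$$0\le e(U)=1-r+b_2(U)\le 0 .$$

Hence $b_2(U)=1$ and $H_2(V;\mathbb F_p)=0$. Thus $V$ also satisfies the hypothesis, with $s=0$. We have just seen that $r\geq 2$ forces $b_2=1$, so $V$ falls under the first case and is $1$ or $\mathbb Z$. As $U$ is not cyclic, $V\cong\mathbb Z$. By Lemma 2 the action on $V$ is trivial, so $U\cong\mathbb Z^2$. □

**(4) implies (3).** Let $\pi=\pi_1M$, let $N=\pi/K$, and let $f:M\to K(N,1)$ induce the projection. The group $\pi/[\pi,K]$ is a central extension of $N$, so it is nilpotent, and maximality gives $K=[\pi,K]$. Since $H_2(M)$ maps onto $H_2(\pi)$, the five-term sequence gives an exact sequence

$$H_2(M)\xrightarrow{f_*}H_2(N)\to K/[\pi,K]\to H_1(M)\xrightarrow{f_*}H_1(N)\to0.\tag{3.1}$$

So $f_*$ is onto on $H_2$ and bijective on $H_1$. Consequently $f^*$ is bijective on $H^1=\operatorname{Hom}(H_1,\mathbb Z)$ and on $\operatorname{Torsion}H^2=\operatorname{Ext}(H_1,\mathbb Z)$. Put $m=f_*[M]$. Then $x\cap m=f_*(f^*x\cap[M])$, and (3) follows from Poincaré duality.

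**(3) implies (1).** Write $A[p]$ for the subgroup of $A$ killed by $p$. The coefficient sequence $0\to\mathbb Z\to\mathbb Z\to\mathbb F_p\to0$ and the cap product with $m$ give a diagram with exact rows, commutative up to sign:

$$\begin{array}{ccccccccc}
0&\to&H^1(N)/p&\to&H^1(N;\mathbb F_p)&\to&H^2(N)[p]&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H_2(N)/p&\to&H_2(N;\mathbb F_p)&\to&H_1(N)[p]&\to&0 .
\end{array}$$

By (3) the outer vertical maps are onto. Hence $(*)$ holds for every $F=\mathbb F_p$. This is all we shall use.

**Case I**: $N$ is finite.

Then $N$ is the product of its Sylow subgroups. The projection onto the Sylow $p$-subgroup $P$ is an isomorphism on mod $p$ homology and cohomology. So $(*)$ holds over $\mathbb F_p$ for $P$ and the image of $m$.

**Proposition 1.** *Let $P$ be a finite $p$-group satisfying $(*)$ for $F=\mathbb F_p$ and some $m\in H_3(P)$. Then $b_2(S)\le b_1(S)$ over $\mathbb F_p$ for every subgroup $S$ of $P$.*

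The group $\mathbb Z/p\times\mathbb Z/p$ has $b_1=2$ and $b_2=3$, so it does not embed in $P$. If $P\neq 1$, a central subgroup of order $p$ is therefore the only subgroup of that order. A finite $p$-group with exactly one subgroup of order $p$ is cyclic or, for $p=2$, generalized quaternion [7, 5.3.6]. Thus $N$ is on the list (1).

**Case II**: $N$ is infinite.

By Lemma 1 there is an epimorphism $z:N\to\mathbb Z$. Let $U$ be its kernel, and let $s\in H_2(U)$ be the class obtained from $m$ in Lemma 3(b).

**Proposition 2.** *For any field $F$ over which $(*)$ holds, the image of $s$ spans $H_2(U;F)$.*

Lemma 4 now shows that $U$ is $1$, $\mathbb Z$ or $\mathbb Z^2$, and $N=U\rtimes\mathbb Z$ with unipotent action by Lemma 2.

If $U=1$, then $N\cong\mathbb Z$. If $U\cong\mathbb Z$, then $N\cong\mathbb Z^2$, which violates $(*)$ because $H_3(\mathbb Z^2)=0$ and $H_2(\mathbb Z^2;F)\ne0$. If $U\cong\mathbb Z^2$, then $t$ fixes a primitive vector, so it acts by $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ in a suitable basis, and $N\cong\Gamma_n$. □

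## 4. THE REMAINING PROOFS

*Proof of Proposition 1.* We claim that for every finite $\mathbb F_p[P]$-module $A$,

$$\cap\,m:H^1(P;A)\to H_2(P;A)\ \text{ is onto,}\qquad \cap\,m:H^2(P;A)\to H_1(P;A)\ \text{ is injective.}$$

For $A=\mathbb F_p$ the first statement is $(*)$. The second follows by transposition, since $\langle y,x\cap m\rangle=\pm\langle x,y\cap m\rangle$ for $x\in H^1$ and $y\in H^2$.

Now induct on $\dim A$. A $p$-group fixes a nonzero vector in any nonzero $A$, so there is an exact sequence $0\to\mathbb F_p\to A\to B\to0$. Omitting $P$ from the notation, the cap product with $m$ gives a diagram with exact rows, commutative up to sign:

$$\begin{array}{ccccccccccc}
H^1(\mathbb F_p)&\to&H^1(A)&\to&H^1(B)&\to&H^2(\mathbb F_p)&\to&H^2(A)&\to&H^2(B)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H_2(\mathbb F_p)&\to&H_2(A)&\to&H_2(B)&\to&H_1(\mathbb F_p)&\to&H_1(A)&\to&H_1(B).
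\end{array}$$

By induction, the first and third vertical maps are onto, and the fourth and sixth are injective. The four lemma, applied to the first four columns, shows that the second map is onto. Applied to the last four columns, it shows that the fifth is injective. This proves the claim.

Take $A=\mathbb F_p[P/S]$, which is both induced and coinduced from the trivial $S$-module. By Shapiro's lemma, the claim gives an epimorphism $H^1(S;\mathbb F_p)\to H_2(S;\mathbb F_p)$. □

*Proof of Proposition 2.* Put $W=H_2(U;F)$, and denote the image of $s$ in $W$ again by $s$. We may assume that $W\ne0$. Then $e(N)\ge1$ by Lemma 3(a), that is, $b_2(N)\ge b_1(N)$. So the epimorphism $(*)$ is an isomorphism, $e(N)=1$, and $(t-1)W$ has codimension one in $W$.

The class $z$ is nonzero in $H^1(N;F)$, since it maps $N$ onto $\mathbb Z$. Hence $i_*s=z\cap m\ne0$ in $H_2(N;F)$, and so $s\notin(t-1)W$. Therefore

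$$W=Fs+(t-1)W .$$

Apply $t-1$. As $(t-1)s=0$, we get $(t-1)W=(t-1)^2W$. By Lemma 2 this forces $(t-1)W=0$, and $W=Fs$. □

This completes the proof of Theorem 1.

*Proof of Theorem 2.* The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (4) are as before.

Assume (4), with $N=\pi/K$. The elements of finite order in the nilpotent group $\pi/[\pi,K]$ form a normal subgroup with torsionfree quotient [7, 5.2.7]. By maximality this subgroup contains $K/[\pi,K]$. Tensoring (3.1) with $\mathbb Q$ and using Poincaré duality gives (3).

Assume (3), and work over $F=\mathbb Q$. After rescaling, $m$ comes from an integral class. If $N\ne1$, then $N$ is infinite and maps onto $\mathbb Z$. By Proposition 2 the kernel $U$ has $b_2(U)\le1$.

By Lemma 1, a finitely generated torsionfree nilpotent group with $b_1\le1$ is $1$ or $\mathbb Z$. This applies to $U$ unless $b_1(U)\ge2$. In that case $e(U)\le0$, so by Lemma 3(a) the kernel $V$ of an epimorphism $U\to\mathbb Z$ has $b_2(V)=0$. If $b_1(V)\ge2$, then $V$ would map onto $\mathbb Z$ and have $e(V)<0$, contrary to the same lemma. So $V$ is $1$ or $\mathbb Z$, and $U\cong\mathbb Z^2$ as in Lemma 4.

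Thus $U$ is always $1$, $\mathbb Z$ or $\mathbb Z^2$, and the last paragraph of Case II gives (1). □
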